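\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\curl}{\nabla\wedge}

\begin{document}

\title[Alignment in $3D$ micropolar flows without decay assumptions]{Alignment of micro-rotation and vorticity in $3D$ micropolar flows without decay assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when the micro-rotation of a micropolar flow in $\RR^3$ aligns with its vorticity at large times. For every Leray solution whose energy does not decay exponentially, alignment holds for all derivatives and in all $L^p$ norms, $2\le p\le\infty$, and we find the leading term of the misalignment. When the kinematic and angular viscosities differ, this condition is also necessary, and there are flows that violate it. We also characterize the solutions that attain the previously known decay rates, and prove that these rates are optimal for every algebraic order of decay.
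\end{abstract}

\maketitle

\section{Introduction}

\subsection{Equations for micropolar fluids}
Eringen's model \cite{Er} of a fluid carrying small rigid particles couples the velocity $u$ and the pressure $\pi$ to the angular velocity $w$ of the particles, called the micro-rotation. In $\RR^3$ it reads
\begin{align}
\partial_t u+u\cdot\nabla u+\nabla\pi&=(\mu+\chi)\Delta u+2\chi\curl w,\qquad \nabla\cdot u=0,\label{eq:u}\\
\partial_t w+u\cdot\nabla w&=\nu\Delta w+\kappa\nabla(\nabla\cdot w)-4\chi w+2\chi\curl u,\label{eq:w}
\end{align}
with constants $\mu,\nu,\chi>0$ and $\kappa\ge0$. By a Leray solution we mean a weak solution
\[
z=(u,w)\in C_{\sf w}([0,\infty),L^2_\sigma\times L^2)\cap L^2((0,\infty),\dot H^1\times\dot H^1)
\]
obeying the strong energy inequality. Such solutions exist for all data of finite energy and are smooth after a finite time, see \L ukaszewicz \cite{Lu} and Section \ref{review}. We call $z$ \emph{nontrivial} if it does not vanish identically for large $t$.

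The damping in \eqref{eq:w} makes $w$ decay faster than $u$, see Guterres, Nunes and Perusato \cite{GNP} and Niche and Perusato \cite{NP}. Guterres, Melo, Niche, Perusato and Zingano \cite{G} explained this by comparing $w$ with the vorticity. Set
\[
\Omega=\curl u,\qquad \eps=w-\tfrac12\Omega .
\]
They proved that the assumption
\begin{equation}\label{U}
\|u(t)\|_2=O(t^{-\alpha})
\end{equation}
implies, for all $m\ge0$,
\begin{equation}\label{old}
\|D^m\eps(t)\|_2=O\Big(|\mu-\nu|\,t^{-\alpha-\frac{m+3}2}+t^{-2\alpha-\frac{m+3}2-\frac14}\Big).
\end{equation}
If $\alpha>0$ and also
\begin{equation}\label{L}
\liminf_{t\to\infty}t^\alpha\|u(t)\|_2>0,
\end{equation}
they deduced that $\eps$ is negligible in $L^2$ compared with $\Omega$. Later related work includes the study of planar flows by Brandolese, Busuioc, Iftimie and Perusato \cite{BBIP}, where the same difference enters an enstrophy-type identity, and an analogue of \eqref{old} for Oldroyd-B fluids by Hieber, Nguyen, Niche and Perusato \cite{HNNP}.

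Assumptions \eqref{U} and \eqref{L} are restrictive. For the Navier--Stokes equations, Brandolese, Perusato and Zingano \cite{BPZ} showed that the Leray solutions with algebraic decay form a meager set; see also Brandolese, Pageard and Perusato \cite{BPP}. Our aim is to remove both assumptions.

\subsection{Physical motivation}
Since $\frac12\Omega$ is the angular velocity of a fluid element, $\eps$ is the spin of the particles relative to the surrounding fluid. The right-hand side of \eqref{eq:u} equals $\mu\Delta u+2\chi\curl\eps$. Subtracting half the curl of \eqref{eq:u} from \eqref{eq:w} therefore gives
\begin{equation}\label{eq:eps}
\partial_t\eps+4\chi\eps=\tfrac12\sigma+\LL\eps-u\cdot\nabla\eps,\qquad \sigma=(\nu-\mu)\Delta\Omega-\Omega\cdot\nabla u,
\end{equation}
where $\LL f=\nu\Delta f+\kappa\nabla(\nabla\cdot f)-\chi\curl(\curl f)$. Relative spin is thus created by unequal diffusion and by vortex stretching, and destroyed by friction. A flow that varies slowly in space and time should satisfy $8\chi\eps\approx\sigma$. The question is which flows eventually vary slowly enough.

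\subsection{Main results}
We say that $z$ is \emph{aligned} if
\[
\lim_{t\to\infty}\frac{\|D^m\eps(t)\|_p}{\|D^m\Omega(t)\|_p}=0\qquad\text{for all } m\ge0,\ 2\le p\le\infty .
\]
We say that $z$ is \emph{misaligned} if, for all such $m$ and $p$, we have $\eps(t)\ne0$ and $\|D^m\Omega(t)\|_p\le C\|D^m\eps(t)\|_p$ for large $t$.

\begin{Theorem}\label{main}
For every nontrivial Leray solution, the limit
\begin{equation}\label{Lambda}
\Lambda=-\lim_{t\to\infty}t^{-1}\log\|z(t)\|_2
\end{equation}
exists and belongs to $[0,\infty)$.

{\rm(i)} If $\Lambda=0$, then $z$ is aligned. Moreover, for all $m\ge0$ and $2\le p\le\infty$,
\begin{align}
\|D^m(8\chi\eps-\sigma)\|_p&=o\big(|\mu-\nu|\,\|D^m\Delta\Omega\|_p+\|Du\|_\infty\|D^{m+1}u\|_p\big),\label{law}\\
\|D^m(8\chi\eps-(\nu-\mu)\Delta\Omega)\|_p&=o\big(\|D^m\Delta\Omega\|_p\big).\label{law2}
\end{align}
In particular,
\[
\lim_{t\to\infty}\frac{\|D^m\eps(t)\|_p}{\|D^m\Delta\Omega(t)\|_p}=\frac{|\mu-\nu|}{8\chi}.
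\]

{\rm(ii)} If $\mu\ne\nu$ and $\Lambda>0$, then $z$ is misaligned.

{\rm(iii)} If $\mu=\nu$ and $\Lambda<4\chi$, then $z$ is aligned.
\end{Theorem}

For $\mu\neq\nu$, then, alignment holds if and only if the energy does not decay exponentially. This can be guaranteed from the initial velocity alone.

\begin{Corollary}\label{generic}
If $u_0\in L^2_\sigma\setminus\dot H^{-1}$ and $w_0\in L^2$, every Leray solution with these data is nontrivial and has $\Lambda=0$. Such data form a residual subset of $L^2_\sigma\times L^2$.
\end{Corollary}

Next we decide when \eqref{old} is attained. By interpolation, \eqref{old} gives $\|D^m\eps\|_p=O(t^{-\theta})$ for $2\le p\le\infty$, where
\[
\theta=\alpha+\frac m2+\frac94-\frac3{2p}\quad\text{if }\mu\ne\nu,\qquad
\theta=2\alpha+\frac m2+\frac52-\frac3{2p}\quad\text{if }\mu=\nu .
\]

\begin{Theorem}\label{sharp}
Let a Leray solution satisfy \eqref{U} with $\alpha>0$, and fix $m\ge0$ and $2\le p\le\infty$. If $\mu\ne\nu$ and $p=2$, then
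\begin{equation}\label{lower}
\liminf_{t\to\infty}t^{\theta}\|D^m\eps(t)\|_p>0
\end{equation}
is equivalent to \eqref{L}. In all other cases, \eqref{lower} is equivalent to
\begin{equation}\label{Linf}
\liminf_{t\to\infty}t^{\alpha+\frac34}\|u(t)\|_\infty>0 .
\end{equation}
\end{Theorem}

Our last result shows that all these behaviors occur.

\begin{Theorem}\label{examples}
For any $\mu,\nu,\chi>0$ and $\kappa\ge0$ there are Leray solutions, smooth for $t>0$, of each of the following kinds.

{\rm(i)} For every $\Lambda>0$, a solution with exponent \eqref{Lambda} equal to $\Lambda$ whose velocity does not vanish identically for large $t$. If $\mu=\nu$ and $\Lambda\ge4\chi$, it can be chosen aligned, and it can be chosen misaligned.

{\rm(ii)} For every $\alpha>0$, a solution satisfying \eqref{U}, \eqref{L} and \eqref{Linf}.

{\rm(iii)} For every $\alpha>0$, a solution satisfying \eqref{U}, \eqref{L} and $\|u(t)\|_\infty=o(t^{-\alpha-3/4})$.
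\end{Theorem}

\begin{Remark}
By (i), alignment is not universal, and the threshold $4\chi$ in Theorem \ref{main} is sharp: for $\mu=\nu$ and $\Lambda\ge4\chi$, the exponent does not decide the matter. By (ii) and Theorem \ref{sharp}, the exponent $\theta$ is optimal for all $\alpha>0$, $m$ and $p$.
\end{Remark}

\begin{Remark}
By (iii), the supnorm lower bound for $u$ stated in Remark 1.10 of the arXiv version of \cite{G} does not follow from \eqref{U} and \eqref{L}. Theorem \ref{main} gives supnorm alignment without it. In particular, when $\Lambda=0$, for each $\delta>0$ the angle between $w$ and $\Omega$ tends to zero uniformly on the set where $|\Omega|\ge\delta\|\Omega\|_\infty$.
\end{Remark}

\subsection{Sketch of the proof}
The existence of $\Lambda$ follows from the Dirichlet quotient method of Agmon and Nirenberg \cite{AN} and Foias and Saut \cite{FS}. For the Navier--Stokes equations, the energy is known to concentrate in frequency at large times, see Skal\'ak \cite{Sk} and the references there. Concentration in $L^2$ is not enough here, because the norms we divide by may be far smaller than the energy.

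We work instead with $h(t)=\|z(t)\|_\infty$. The three lines theorem makes the linear flow almost logarithmically convex in $L^\infty$. We use this to show that $h$ either decays exponentially or varies slowly (Theorem \ref{slow}). In the second case, the part of $z$ above any fixed frequency is smaller than every power of $h$ (Theorem \ref{freq}). Each derivative then gains a factor $o(1)$, and \eqref{law} follows from \eqref{eq:eps}. In the first case, $z$ is asymptotic to a linear flow and the problem reduces to linear algebra.

For $\mu=\nu$, Theorem \ref{sharp} requires a lower bound on vortex stretching. It comes from compactness and a Liouville theorem (Theorem \ref{liouville}). The examples are built by the Lyapunov--Perron method, with a spectral cutoff that moves in time. For invariant manifold constructions of rapidly decaying Navier--Stokes flows, see Gallay and Wayne \cite{GW}.

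\subsection{Organization of this paper}
Section \ref{prelim} fixes notation, states the results we quote and treats the linear flow. Section \ref{proofs} contains five auxiliary theorems, followed by the proofs of the main results.

\section{Mathematical preliminaries}\label{prelim}

\subsection{Summary of notations}
We write $\|\cdot\|_p$ for the norm of $L^p(\RR^3)$, $D^kf$ for the array of all derivatives of order $k$, $H^\infty=\bigcap_kH^k$ and $\gamma=\min\{\mu,\nu\}$. The symbols $O$ and $o$ refer to $t\to\infty$. Constants may depend on the coefficients, the solution and the indices, but not on time. The multiplier $S_\rho$ has symbol $\psi(\xi/\rho)$, where $0\le\psi\le1$ is smooth and radial, equals $1$ for $|\xi|\le1$ and vanishes for $|\xi|\ge2$.

On pairs $z=(u,w)$, let $\PP$ apply the Leray projector to the first component, let $\EE z=w-\frac12\curl u$, and let
\[
Az=\big(-(\mu+\chi)\Delta u-2\chi\curl w,\ -\nu\Delta w-\kappa\nabla(\nabla\cdot w)+4\chi w-2\chi\curl u\big).
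\]
The operator $A$ commutes with $\PP$, and the system becomes
\begin{equation}\label{abstract}
\partial_tz+Az=g,\qquad g=-\PP(u\cdot\nabla z)=-\PP\sum\nolimits_j\partial_j(u_jz).
\end{equation}
The symbol $A(\xi)$ is a polynomial of degree two with Hermitian coefficients. For $y=(a,c)\in\mathbb C^3\times\mathbb C^3$,
\[
\langle A(\xi)y,y\rangle=\mu|\xi|^2|a|^2+\chi|\xi\cdot a|^2+\nu|\xi|^2|c|^2+\kappa|\xi\cdot c|^2+4\chi\big|c-\tfrac i2\xi\wedge a\big|^2 .
\]
Hence $A$ is self-adjoint in $L^2$ and $A(\xi)\ge\gamma|\xi|^2$.

\subsection{Review of results}\label{review}
We quote the following from \cite[Theorems 1.1, 1.2, 1.7, 2.1 and 2.6]{G}, numbered as in the arXiv version.

\begin{Theorem}\label{known}
For every Leray solution there is $T\ge1$ such that, for all $k\ge0$, $z\in C^\infty([T,\infty),H^k)$ and $\|D^kz\|_2=O(t^{-k/2})$. Under \eqref{U}, we have \eqref{old} and $\|D^ku\|_2=O(t^{-\alpha-k/2})$. If also $\alpha>0$ and \eqref{L} holds, then $\liminf t^{\alpha+k/2}\|D^ku\|_2>0$.
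\end{Theorem}

In particular, $z$ is bounded in every $H^k$ on $[T,\infty)$, and
\begin{equation}\label{h}
h(t):=\|z(t)\|_\infty\le Ct^{-3/4}.
\end{equation}
The energy is nonincreasing on $[T,\infty)$, so a nontrivial solution has $z(t)\neq0$ there.

We use the Gagliardo--Nirenberg and Bernstein inequalities freely, as well as the following standard estimates for functions in $H^\infty$ and $2\le q\le\infty$:
\begin{align}
\|D^k(f_1f_2)\|_q&\le C\big(\|f_1\|_\infty\|D^kf_2\|_q+\|f_2\|_\infty\|D^kf_1\|_q\big),\label{moser}\\
\|\PP Df\|_q&\le C\|f\|_q^{1/2}\|D^2f\|_q^{1/2}.\label{leray}
\end{align}
The second is obtained by summing Littlewood--Paley blocks $\dot\Delta_j$, on which smooth homogeneous multipliers obey the usual bounds in every $L^q$, see \cite[Chapter 2]{BCD}.

Similarly, let $u\in H^\infty$ be divergence free, $2\le p\le\infty$, and put
\[
N=\|D^m\Delta\Omega\|_p,\qquad d=m+\tfrac92-\tfrac3p .
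\]
Since $\Delta^2u=-\curl\Delta\Omega$, we have $\|\dot\Delta_ju\|_p\le C2^{-j(m+3)}N$. Summing over low frequencies gives, with $C$ independent of $\rho$,
\begin{equation}\label{low}
\|D^{m+4}S_\rho u\|_p\le C\rho N .
\end{equation}
If $q\ge p$ and $s=k+\frac32-\frac3q$ lies in $(0,d)$, then $\|\dot\Delta_jD^ku\|_q\le C2^{js}\min\{\|u\|_2,2^{-jd}N\}$, and therefore
\begin{equation}\label{interp}
\|D^ku\|_q\le C\|u\|_2^{1-s/d}N^{s/d}.
\end{equation}

The next two results adapt classical arguments to the operator $A$.

\begin{Theorem}\label{linear}
For $f\in H^\infty$ and $t>0$,
\begin{equation}\label{heat}
\|e^{-tA}f\|_\infty\le C\|f\|_\infty,\qquad\|e^{-tA}\PP Df\|_\infty\le Ct^{-1/2}\|f\|_\infty .
\end{equation}
For $1\le\tau\le R$ and $\vartheta=(\tau-1)/R$,
\begin{equation}\label{three}
\|e^{-\tau A}f\|_\infty\le C\tau^2\|f\|_\infty^{1-\vartheta}\|e^{-RA}f\|_\infty^{\vartheta}.
\end{equation}
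If $\phi\in C_c^\infty(\RR)$ is supported in $(-\infty,b]$, then $\phi(A(\xi))$ is smooth and compactly supported in $\xi$, and for $2\le p\le\infty$
\begin{equation}\label{back}
\|e^{tA}\phi(A)f\|_p\le C_\phi(1+t)^3e^{bt}\|f\|_p .
\end{equation}
\end{Theorem}

\begin{proof}
Let $A_2$ be the quadratic part of the symbol. For real $\xi$ and $\eta$, the Hermitian part of $A(\xi+i\eta)$ is $A(\xi)-A_2(\eta)$. Hence
\[
|e^{-tA(\xi+i\eta)}|\le e^{-\gamma t|\xi|^2+Ct|\eta|^2}.
\]
Shifting the Fourier inversion integral to $\eta=x/(2Ct)$ shows that the kernel $K_t$ of $e^{-tA}$ satisfies $|D^kK_t(x)|\le Ct^{-(3+k)/2}e^{-c|x|^2/t}$. With \eqref{leray}, this gives \eqref{heat}.

Now let $\operatorname{Re}\zeta\ge1$. From
\[
\partial_{\xi_j}e^{-\zeta A(\xi)}=-\zeta\int_0^1e^{-s\zeta A(\xi)}\,\partial_{\xi_j}A(\xi)\,e^{-(1-s)\zeta A(\xi)}\,ds,
\]
the derivatives of $e^{-\zeta A(\xi)}$ of order at most two are bounded by $C|\zeta|^2(1+|\xi|)^2e^{-\gamma|\xi|^2}$. The $H^2$ norm of a symbol controls the $L^1$ norm of its kernel, so
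\begin{equation}\label{complex}
\|e^{-\zeta A}f\|_p\le C|\zeta|^2\|f\|_p .
\end{equation}
For fixed $x$, the function $\zeta^{-2}(e^{-\zeta A}f)(x)$ is holomorphic and bounded in the strip $1\le\operatorname{Re}\zeta\le1+R$. By \eqref{complex}, it is at most $C\|f\|_\infty$ on the left edge and $C\|e^{-RA}f\|_\infty$ on the right edge. The three lines theorem yields \eqref{three}.

Finally, write $e^{(t+1)\lambda}\phi(\lambda)=\int\varphi(s)e^{-is\lambda}\,ds$. Then $e^{tA}\phi(A)=\int\varphi(s)e^{-(1+is)A}\,ds$, which also shows that the symbol is smooth. It is supported in $\gamma|\xi|^2\le b$. Since
\[
\int(1+s^2)|\varphi(s)|\,ds\le C\|e^{(t+1)\lambda}\phi\|_{H^3(\RR)}\le C_\phi(1+t)^3e^{bt},
\]
\eqref{back} follows from \eqref{complex}.
\end{proof}

\begin{Theorem}\label{quotient}
For a nontrivial Leray solution, the limit \eqref{Lambda} exists and lies in $[0,\infty)$. Moreover, $\|z(t)\|_{H^k}\le e^{-\Lambda t+o(t)}$ for every $k$.
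\end{Theorem}

\begin{proof}
Let $Q=\langle Az,z\rangle/\|z\|_2^2$. Since $\langle g,z\rangle=0$, we have $(\log\|z\|_2)'=-Q$. Also $\|g\|_2^2\le Ch^2\|Dz\|_2^2\le Ch^2Q\|z\|_2^2$, and
\[
\tfrac12Q'\|z\|_2^2=-\|(A-Q)z\|_2^2+\langle g,(A-Q)z\rangle\le\tfrac14\|g\|_2^2 .
\]
Thus $Q\exp(-C\int_T^th^2)$ is nonincreasing. As $h^2$ is integrable by \eqref{h}, $Q$ has a finite limit, which is $\Lambda$. The last claim follows by interpolation with arbitrarily high Sobolev norms, which are bounded.
\end{proof}

\section{Proof of Theorems \ref{main}, \ref{sharp} and \ref{examples}}\label{proofs}

\subsection{Preliminary results}
In the first three results, $z$ is a nontrivial Leray solution. We increase $T$ when convenient.

\begin{Theorem}\label{expo}
Suppose that $h=O(e^{-\eta t})$ for some $\eta>0$, and let $\Lambda<b<\Lambda+\eta$. Then there is $z_+\in L^2_\sigma\times L^2$, whose spectral measure with respect to $A$ is supported in $[\Lambda,b]$, such that for all $k\ge0$ and $2\le p\le\infty$
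\begin{equation}\label{scatter}
\|z(t)-e^{-tA}z_+\|_{H^k}=O(e^{-bt}),\qquad\|D^kz(t)\|_p=e^{-\Lambda t+o(t)} .
\end{equation}
In particular, $\Lambda\ge\eta>0$.
\end{Theorem}

\begin{proof}
By \eqref{moser} and Theorem \ref{quotient}, $\|g\|_{H^k}\le e^{-(\Lambda+\eta)t+o(t)}$. Put $E=1_{[0,b]}(A)$ and $z_+=e^{TA}Ez(T)+\int_T^\infty e^{sA}Eg(s)\,ds$. Then $z(t)-e^{-tA}z_+$ equals
\[
e^{-(t-T)A}(1-E)z(T)+\int_T^te^{-(t-s)A}(1-E)g(s)\,ds-\int_t^\infty e^{(s-t)A}Eg(s)\,ds,
\]
and each term is $O(e^{-bt})$ in $H^k$. Consequently $\|e^{-tA}z_+\|_2=e^{-\Lambda t+o(t)}$, so $\Lambda$ is the minimum of the support of the spectral measure of $z_+$.

Given $\delta>0$, take $\phi\in C_c^\infty$ equal to $1$ near $\Lambda$ and supported in $(-\infty,\Lambda+\delta]$. Then $\phi(A)z_+$ is a nonzero element of $H^\infty$, and \eqref{back} gives
\[
0<\|D^k\phi(A)z_+\|_p\le C(1+t)^3e^{(\Lambda+\delta)t}\|D^ke^{-tA}z_+\|_p .
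\]
As $\delta$ is arbitrary, $\|D^kz\|_p\ge e^{-\Lambda t+o(t)}$. The upper bound is in Theorem \ref{quotient}.
\end{proof}

The next estimate takes the place of \eqref{U} and \eqref{L}.

\begin{Theorem}\label{slow}
If $\Lambda=0$, then for every $\eta>0$
\begin{equation}\label{temper}
h(s)\le C_\eta e^{\eta(t-s)}h(t)^{1/2},\qquad T\le s\le t .
\end{equation}
\end{Theorem}

\begin{proof}
By \eqref{abstract} and \eqref{heat},
\[
\|z(t)-e^{-(t-s)A}z(s)\|_\infty\le C\int_s^t(t-\tau)^{-1/2}h(\tau)^2\,d\tau .
\]
By \eqref{h}, the right side is at most $CT^{-1/4}\sup_{[s,t]}h$. For large $T$ we can absorb it, and we obtain
\begin{equation}\label{kato}
h(t)\le Ch(s),\qquad\|z(t)-e^{-(t-s)A}z(s)\|_\infty\le C(t-s)^{1/2}h(s)^2 .
\end{equation}

Let $q=5/4$ and $G_n=q^n$. For $n\geq n_0$, with $n_0$ large, let $t_n$ be the first time after $T$ at which $h=e^{-G_n}$. Then $t_n\uparrow\infty$, $h\ge e^{-G_n}$ on $[T,t_n]$, and $h\le Ce^{-G_n}$ on $[t_n,\infty)$. Set
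\[
\ell_n=\frac{t_{n+1}-t_n}{G_{n+1}-G_n}.
\]
We claim that for each $K\ge2$, all sufficiently large $n$ and all $a\in[1,K]$,
\begin{equation}\label{claim}
\ell_{n-1}\ge a\quad\Longrightarrow\quad\ell_n\ge a-n^{-2}.
\end{equation}
Suppose instead that $\ell_{n-1}\ge a$ and $\ell_n<b:=a-n^{-2}$. Put
\[
\delta_n=G_n-G_{n-1},\qquad s=t_n-a\delta_n,\qquad R=(a+qb)\delta_n,\qquad f=z(s).
\]
Then $s\ge t_{n-1}$ and $s+R>t_{n+1}$. By \eqref{kato}, for $0\le\tau\le R$ the difference between $z(s+\tau)$ and $e^{-\tau A}f$ is at most $CR^{1/2}e^{-2G_{n-1}}$. For large $n$ this is less than $\frac12e^{-G_{n+1}}$, because $q^2<2$. Hence
\[
\|f\|_\infty\le Ce^{-G_{n-1}},\qquad\|e^{-a\delta_nA}f\|_\infty\ge\tfrac12e^{-G_n},\qquad\|e^{-RA}f\|_\infty\le Ce^{-G_{n+1}} .
\]
Apply \eqref{three} with $\tau=a\delta_n$ and take logarithms. As $G_{n+1}-G_{n-1}=(1+q)\delta_n$, we find
\[
\frac{q\,n^{-2}\delta_n-(1+q)}{a+qb}=\frac{a\delta_n-1}{R}(1+q)\delta_n-\delta_n\le C+2\log(a\delta_n)\le C_Kn .
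\]
This fails for large $n$, since $\delta_n=q^n/5$. So \eqref{claim} holds.

If $(\ell_n)$ were bounded, then $t_{n+1}\le CG_n$ and $h$ would decay exponentially, contrary to Theorem \ref{expo}. So for every $K\ge2$ there are arbitrarily large $n$ with $\ell_{n-1}\ge K$. Iterating \eqref{claim} gives $\ell_j\ge K-1$ for all $j\ge n$. Therefore $\ell_n\to\infty$.

It follows that $\eta(t_n-t_i)\ge G_n-G_i-C_\eta$ for $n_0\le i\le n$. Let $s\le t$, with $s\in[t_j,t_{j+1})$ and $t\in[t_n,t_{n+1})$. Then $\eta(t-s)\ge G_n-G_{j+1}-C_\eta$, trivially so if $j=n$. Thus
\[
e^{-\eta(t-s)}h(s)\le C_\eta e^{-G_n+G_{j+1}-G_j}\le C_\eta e^{-3G_n/4}\le C_\eta h(t)^{3/5}.
\]
Since $h$ is bounded, this proves \eqref{temper}, with $T$ replaced by $t_{n_0}$.
\end{proof}

\begin{Theorem}\label{freq}
If $\Lambda=0$, then for all $\rho>0$, $k\geq 0$ and $M\ge0$
\begin{equation}\label{tail}
\|(1-S_\rho)z(t)\|_{H^k}=O\big(h(t)^M\big).
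\end{equation}
Consequently, for every differential operator $P$ with constant coefficients, every $2\le q\le\infty$ and every $M$,
\begin{equation}\label{gain}
\|DPz\|_q=o\big(\|Pz\|_q+h^M\big).
\end{equation}
\end{Theorem}

\begin{proof}
Let $H_\eta(t)=\sup_{T\le s\le t}e^{-\eta(t-s)}h(s)$. This function increases when $\eta$ decreases, and
\[
h\le H_\eta\le C_\eta h^{1/2},\qquad H_\eta(s)\le e^{\eta(t-s)}H_\eta(t)\quad(T\le s\le t).
\]
It suffices to prove, by induction on $n$, that for all $\rho$ and $k$ there is $\eta>0$ with $\|(1-S_\rho)z\|_{H^k}\le CH_\eta^{n/2}$. The case $n=0$ is clear.

Assume the statement for $n$, and write $S=S_{\rho/4}$. The product $Su_j\,Sz$ has spectrum in $|\xi|\le\rho$, so it is annihilated by $1-S_\rho$. Also $\|z\|_{W^{k+1,\infty}}\le Ch^{1/2}$, by interpolation with bounded higher norms. Hence, for all small $\eta$,
\[
\|(1-S_\rho)g\|_{H^k}\le C\|z\|_{W^{k+1,\infty}}\|(1-S)z\|_{H^{k+1}}\le CH_\eta^{(n+1)/2}.
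\]
If also $(n+1)\eta\le\gamma\rho^2$, Duhamel's formula gives
\[
\|(1-S_\rho)z(t)\|_{H^k}\le Ce^{-\gamma\rho^2(t-T)}+C\int_T^te^{-\gamma\rho^2(t-s)}H_\eta(s)^{\frac{n+1}2}ds\le CH_\eta(t)^{\frac{n+1}2}.
\]
This proves \eqref{tail}. Splitting with $S_\rho$, we get $\|DPz\|_q\le C\rho\|Pz\|_q+C_\rho h^{M+1}$, where $C$ does not depend on $\rho$. This gives \eqref{gain}.
\end{proof}

We now show that a decaying analytic field must stretch its vortex lines. The argument is modeled on the classical ruling of flat hypersurfaces, as in Hartman and Nirenberg \cite{HN}.

\begin{Theorem}\label{liouville}
Let $U$ be a real analytic, divergence free field on $\RR^3$ that tends to zero at infinity. If $(\curl U)\cdot\nabla U=0$, then $U=0$.
\end{Theorem}

\begin{proof}
Suppose $U\not\equiv0$. Then $W=\curl U\not\equiv0$, since otherwise $U$ would be harmonic. Let $J$ be the Jacobian matrix of $U$ and $n$ its maximal rank. By analyticity there is a point near which $U\ne0$, $W\ne0$ and $J$ has rank $n$. By hypothesis $JW=0$, and $J^TW=0$ because $(J-J^T)y=W\wedge y$. In particular $n\in\{1,2\}$.

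By the constant rank theorem, $U$ maps a neighborhood of this point onto an $n$-dimensional submanifold, and the local level set $\Gamma$ through the point is a submanifold with tangent spaces $\ker J$. The range $Y$ of $J$ is constant along $\Gamma$, since it is the tangent space of the image at a fixed point.

If $n=2$, then $\ker J=\RR W=Y^\perp$ along $\Gamma$. If $n=1$, then $J^2=(\operatorname{tr}J)J=0$, so $Y\subset\ker J$. In both cases a fixed direction is everywhere tangent to $\Gamma$, so $\Gamma$ contains a segment. By analyticity, $U$ equals a nonzero constant on a whole line. This contradicts its decay.
\end{proof}

The last preliminary result produces solutions with prescribed asymptotics. For $\alpha,\beta\ge0$, let $X$ be the Banach space of continuous maps $z:[0,\infty)\to H^2_\sigma\times H^2$ with finite norm
\[
\|z\|_X=\sup_{t\ge0}e^{\beta t}(1+t)^\alpha\big(\|z(t)\|_2+(1+t)\|D^2z(t)\|_2\big).
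\]

\begin{Theorem}\label{construct}
If $v(t)=e^{-tA}z_+$ has sufficiently small norm in $X$, there is a Leray solution $z\in X$, smooth for $t>0$, such that
\begin{equation}\label{close}
\|z-v\|_2+(1+t)\|D^2(z-v)\|_2\le Ce^{-3\beta t/2}(1+t)^{-2\alpha-1/4}.
\end{equation}
\end{Theorem}

\begin{proof}
For $z=(u,w)$ and $z'$ in the unit ball of $X$, let $f=-\PP(u\cdot\nabla z')$. By \eqref{moser} and interpolation,
\[
\|D^jf(s)\|_2\le Ce^{-2\beta s}(1+s)^{-2\alpha-\frac54-\frac j2},\qquad j=0,1 .
\]
Put $b(s)=\frac32\beta+(1+s)^{-1}$ and $E_s=1_{[0,b(s)]}(A)$, and define
\[
\mathcal B(z,z')(t)=\int_0^te^{-(t-s)A}(1-E_s)f(s)\,ds-\int_t^\infty e^{(s-t)A}E_sf(s)\,ds .
\]
This is the mild solution of $\partial_ty+Ay=f$ with datum $-\int_0^\infty e^{sA}E_sf(s)\,ds$. We check that it obeys the bound in \eqref{close}. Norms below are operator norms on $L^2$.

For $s\ge t$ we have $\|e^{(s-t)A}E_s\|\le Ce^{3\beta(s-t)/2}$ and $\|DE_s\|\le Cb(s)^{1/2}$. Moreover, $b(s)^{1/2}e^{-\beta s/2}\le C(1+s)^{-1/2}$. So the second integral, and its second derivatives, are bounded in $L^2$ by
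\[
Ce^{-3\beta t/2}\int_t^\infty(1+s)^{-2\alpha-\frac54-j}\,ds,
\]
with $j=0$ and $j=1$ respectively, as required.

For $s<t$ and $j=0,1$, the spectral theorem and $A(\xi)\ge\gamma|\xi|^2$ give
\[
\|D^je^{-(t-s)A}(1-E_s)\|\le C\big(\beta^{1/2}+(t-s)^{-1/2}\big)^je^{-3\beta(t-s)/2}e^{-\frac{t-s}{2(1+s)}} .
\]
The last factor is at most $C_n\big(\frac{1+s}{1+t}\big)^n$ for every $n$. So the first integral, and its second derivatives, are bounded in $L^2$ by
\[
Ce^{-3\beta t/2}(1+t)^{-2\alpha-\frac54-\frac j2}\int_0^t\big((1+s)^{-1/2}+(t-s)^{-1/2}\big)^j\,ds,
\]
with $j=0$ and $j=1$ respectively, again as required.

In particular $\mathcal B$ is a bounded bilinear map on $X$. For small $v$, the contraction principle solves $z=v+\mathcal B(z,z)$, and \eqref{close} holds. This $z$ is a mild solution of \eqref{abstract} in $C([0,\infty),H^2)$. Hence it is smooth for $t>0$ and satisfies the energy equality.
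\end{proof}

\subsection{Proofs of main results}

\begin{proof}[Proof of Theorem \ref{main}]
The limit exists by Theorem \ref{quotient}. The norms differentiated below are locally Lipschitz in time, and differential inequalities hold almost everywhere. We use repeatedly that
\begin{equation}\label{damp}
\tfrac d{dt}\|V\|_q\le-4\chi\|V\|_q+\|\partial_tV+4\chi V\|_q .
\end{equation}

\smallskip\noindent\emph{Part} (i), \emph{Step 1: the velocity varies slowly.}
Fix $k\ge0$ and $2\le q\le\infty$. By interpolation and the boundedness of $z$ in $H^\infty$, there is $\vartheta>0$ with
\[
h\le C\|D^{k+2}z\|_q^{\vartheta}\le C\|D^kz\|_q^{\vartheta/2}.
\]
So $h^M=O(\|D^kz\|_q)$ for some $M$, and \eqref{gain} gives $\|D^{k+1}z\|_q=o(\|D^kz\|_q)$. Let $a=\|D^kw\|_q$ and $b=\|D^ku\|_q$. From \eqref{eq:u}, \eqref{eq:w}, \eqref{moser} and \eqref{leray},
\begin{align*}
\|D^k\partial_tu\|_q+\|D^k(\partial_tw+4\chi w)\|_q&\le C\big(\|D^{k+1}z\|_q+\|D^{k+2}z\|_q+h\|D^kz\|_q\big)\\
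&=o(a+b).
\end{align*}
Thus $a'\le-4\chi a+o(a+b)$ and $b'=o(a+b)$, and $y=a/(a+b)$ satisfies
\[
y'\le-4\chi y(1-y)+o(1).
\]
For each $\delta\in(0,\frac12)$, at large times $y$ decreases at a uniform rate while it lies in $[\delta,1-\delta]$. So either $y\to0$, or $y\ge\frac12$ for all large $t$. In the second case $(a+b)'\le-\chi(a+b)$ for large $t$. Then $h$ decays exponentially, contrary to Theorem \ref{expo}. Hence $a=o(b)$. We have shown that, for all $k$ and $q$, and some $M=M(k,q)$,
\begin{equation}\label{step1}
\|D^kw\|_q+\|D^k\partial_tu\|_q+\|D^{k+1}u\|_q+h^M=o\big(\|D^ku\|_q\big).
\end{equation}

\smallskip\noindent\emph{Step 2: comparison with $N=\|D^m\Delta\Omega\|_p$.}
By \eqref{step1} and \eqref{interp}, $h\le C\|u\|_\infty\le CN^{3/(2d)}$ for large $t$. So $N>0$, and $N$ dominates a power of $h$. Then \eqref{low} and \eqref{tail} give $\|D^{m+4}u\|_p=o(N)$, and two applications of \eqref{gain} give
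\begin{equation}\label{NOmega}
N=o\big(\|D^m\Omega\|_p\big).
\end{equation}
Taking the curl of \eqref{eq:u} and using \eqref{moser} and \eqref{step1},
\begin{equation}\label{Nt}
\|D^m\Delta\partial_t\Omega\|_p\le C\big(\|D^{m+5}u\|_p+\|D^{m+4}w\|_p+h\|D^{m+4}u\|_p\big)=o(N).
\end{equation}
Finally, \eqref{interp} with $s=\frac52$ and $s=d-2$ yields
\begin{equation}\label{quad}
\|Du\|_\infty\|D^{m+1}u\|_p\le CN^{1+\frac1{2d}}=o(N).
\end{equation}

\smallskip\noindent\emph{Step 3: the asymptotic law.}
Let
\[
\Phi=|\mu-\nu|N+\|Du\|_\infty\|D^{m+1}u\|_p,\qquad r=\eps-\frac{\sigma}{8\chi}.
\]
By \eqref{moser}, \eqref{step1} and \eqref{Nt},
\[
\Phi'=o(\Phi),\qquad\|D^m\sigma\|_p=O(\Phi),\qquad\|D^m\partial_t\sigma\|_p=o(\Phi),
\]
and $\Phi$ dominates a power of $h$. Hence \eqref{gain} gives
\[
\|D^{m+1}\eps\|_p+\|D^{m+2}\eps\|_p=o\big(\|D^mr\|_p+\Phi\big).
\]
By \eqref{eq:eps}, $\partial_tr+4\chi r=\LL\eps-u\cdot\nabla\eps-\partial_t\sigma/(8\chi)$. We claim that
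\begin{equation}\label{req}
\|D^m(\partial_tr+4\chi r)\|_p=o\big(\|D^mr\|_p+\Phi\big).
\end{equation}
Given this, \eqref{damp} shows that $y=\|D^mr\|_p/\Phi$ satisfies $y'\le-2\chi y+o(1)$. So $y\to0$, which is \eqref{law}. Then \eqref{quad} gives \eqref{law2}, and \eqref{NOmega} gives $\|D^m\eps\|_p=O(N)=o(\|D^m\Omega\|_p)$.

In \eqref{req}, only the transport term remains to be estimated. For $m=0$ it is at most $Ch\|D\eps\|_p$, so \eqref{req} and its consequences hold for $m=0$. In particular, $\|\eps\|_\infty=o(\|Du\|_\infty)$. For $m\ge1$, \eqref{moser} then gives
\[
\|D^m(u\cdot\nabla\eps)\|_p\le C\big(h\|D^{m+1}\eps\|_p+\|\eps\|_\infty\|D^{m+1}u\|_p\big)=o\big(\|D^mr\|_p+\Phi\big).
\]
This proves (i).

\smallskip\noindent\emph{Part} (ii).
Since $\Lambda>0$, $h$ decays exponentially and Theorem \ref{expo} applies. Let $\EE(\xi)$ be the symbol of $\EE$, and let $\mathcal D(\xi)(a,c)=\xi\cdot a$. If $y=(a,c)\ne0$ and $\EE(\xi)y=\mathcal D(\xi)y=0$, then $a\ne0$, $c=\frac i2\xi\wedge a$ and
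\[
A(\xi)y=(\mu|\xi|^2a,\ \nu|\xi|^2c).
\]
This cannot equal $\Lambda y$. Indeed, that would force $\xi\ne0$, hence $c\ne0$, and then $\mu|\xi|^2=\Lambda=\nu|\xi|^2$.

Take $\phi\in C_c^\infty$ with $0\le\phi\le1$ and $\phi=1$ near $\Lambda$. If its support is close enough to $\Lambda$, then
\[
B(\xi)=1-\phi(A(\xi))+\EE(\xi)^*\EE(\xi)+\mathcal D(\xi)^*\mathcal D(\xi)
\]
is positive definite for all $\xi$. Otherwise there would be points $\xi_n$ and unit vectors $y_n$, annihilated by $\EE(\xi_n)$ and $\mathcal D(\xi_n)$, with $(A(\xi_n)-\Lambda)y_n\to0$. The $\xi_n$ are bounded since $A(\xi)\ge\gamma|\xi|^2$, and a limit point would contradict the preceding paragraph.

Now $Bz=(1-\phi(A))z+\EE^*\eps$. Choose a scalar $\varphi\in C_c^\infty(\RR^3)$ equal to $1$ on the support of $\phi(A(\cdot))$. As Fourier multipliers,
\[
z=\varphi B^{-1}\EE^*\eps+(\varphi B^{-1}+1-\varphi)(1-\phi(A))z .
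\]
By Theorem \ref{expo}, the last term decays at a rate greater than $\Lambda$. Thus
\begin{equation}\label{inverse}
z=\mathcal M\eps+O(e^{-b't})\quad\text{in every }H^k,
\end{equation}
where $b'>\Lambda$ and $\mathcal M$ has a symbol in $C_c^\infty$. It follows that
\[
\|D^{m+1}z\|_p\le C\|D^m\eps\|_p+O(e^{-b't}).
\]
By \eqref{scatter}, the left side is positive and absorbs the error. So $z$ is misaligned.

\smallskip\noindent\emph{Part} (iii).
By (i) we may assume $\Lambda>0$. Apply Theorem \ref{expo} with $b<4\chi$. For $\mu=\nu$, the linear part of \eqref{eq:eps} says that $\EE(\xi)A(\xi)=(4\chi-\LL(\xi))\EE(\xi)$ on $\ker\mathcal D(\xi)$. Since $\LL(\xi)\le0$, $\EE(\xi)$ annihilates the eigenvectors of $A(\xi)$ in this kernel with eigenvalue below $4\chi$. Therefore
\begin{equation}\label{slowbranch}
z=(v_1,\tfrac12\curl v_1)+O(e^{-bt})\quad\text{in every }H^k,
\end{equation}
where $b>\Lambda$ and $v_1$ is divergence free with spectrum in a fixed ball. This gives $\|D^m\eps\|_p=O(e^{-bt})$. By \eqref{low} and Bernstein's inequality it also gives
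\[
\|D^{m+4}z\|_p\le C\|D^m\Omega\|_p+O(e^{-bt}).
\]
So $\|D^m\Omega\|_p\ge e^{-\Lambda t+o(t)}$ by \eqref{scatter}, and $z$ is aligned.
\end{proof}

\begin{proof}[Proof of Corollary \ref{generic}]
If $z$ is trivial or $\Lambda>0$, then $\|z\|_2$ is bounded, integrable on $(0,\infty)$ and tends to zero. Integrating \eqref{eq:u} in time gives
\[
|\hat u_0(\xi)|\le C|\xi|\int_0^\infty\big(|\hat z(\xi,t)|+\|u(t)\|_2^2\big)\,dt\qquad\text{for a.e. }|\xi|\le1 .
\]
The integral belongs to $L^2(|\xi|\le1)$, so $u_0\in\dot H^{-1}$. Finally, $L^2_\sigma\cap\dot H^{-1}$ is a Banach space continuously embedded in $L^2_\sigma$ as a proper subspace, and is therefore meager.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
If $z$ is trivial or $\Lambda>0$, then \eqref{L}, \eqref{lower} and \eqref{Linf} all fail. So let $\Lambda=0$. By Theorem \ref{known}, the fields
\[
U_t(x)=t^{\alpha+3/4}u(\sqrt t\,x,t)
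\]
are bounded in every $H^k$. Set $\Sigma(U)=(\nu-\mu)\Delta\curl U$ if $\mu\ne\nu$, and $\Sigma(U)=(\curl U)\cdot\nabla U$ if $\mu=\nu$. Rescaling \eqref{law2} or \eqref{law}, respectively, gives
\[
8\chi\,t^\theta\|D^m\eps(t)\|_p=\|D^m\Sigma(U_t)\|_p+o(1).
\]

Suppose first that $\mu\ne\nu$ and $p=2$. Then \eqref{lower} means $\liminf\|D^{m+3}U_t\|_2>0$. This implies \eqref{L} by interpolation, and follows from \eqref{L} by Theorem \ref{known}.

In the other cases it suffices to show that, along any sequence $t_n\to\infty$, $\|D^m\Sigma(U_{t_n})\|_p\to0$ if and only if $\|U_{t_n}\|_\infty\to0$. If $\|U_{t_n}\|_\infty\to0$, interpolation gives $\|D^kU_{t_n}\|_q\to0$ for all $k$ and $q>2$, and the conclusion follows.

Conversely, suppose that $\|D^m\Sigma(U_{t_n})\|_p\to0$ while $|U_{t_n}(x_n)|\ge c>0$ along a subsequence. A further subsequence of $U_{t_n}(\cdot+x_n)$ converges, weakly in $H^k$ and in $C^k_{\rm loc}$ for all $k$, to a divergence free $U\in H^\infty$ with $U(0)\ne0$ and $D^m\Sigma(U)=0$. As $\Sigma(U)\in L^2$, we get $\Sigma(U)=0$. If $\mu\ne\nu$, this forces $U=0$, a contradiction.

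If $\mu=\nu$, then \eqref{eq:u} and Theorem \ref{known} give
\[
\|u(t)-e^{\mu t\Delta/2}u(t/2)\|_2\le C\int_{t/2}^t\big(\|D\eps\|_2+\|u\|_\infty\|Du\|_2\big)\,ds=O(t^{-2\alpha-1/4}).
\]
So $U_t=e^{\mu\Delta/2}V_t+o(1)$ in $L^2$, with $V_t$ bounded in $L^2$. Passing to weak limits of the translates, $U=e^{\mu\Delta/2}V$ with $V\in L^2$. Thus $U$ is real analytic, and Theorem \ref{liouville} gives the contradiction $U=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
(i) Let $\mathcal H$ be the space of pairs of real divergence free $L^2$ fields, which reduces $A$. The least eigenvalue of $A(\xi)$ on $\xi^\perp\times\xi^\perp$ is a continuous function of $|\xi|$. It tends to $0$ at the origin and to $\infty$ at infinity. So the spectrum of $A$ on $\mathcal H$ is $[0,\infty)$, and we can choose a small $z_+\in\mathcal H$ whose spectral measure has support $[\Lambda,2\Lambda]$.

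Apply Theorem \ref{construct} with $\alpha=0$ and $\beta=\frac9{10}\Lambda$. By interpolation, $z=v+O(e^{-bt})$ in every $H^k$, with $b=\frac54\Lambda$. So $z$ has exponent $\Lambda$. If $u$ vanished for large $t$, then \eqref{eq:u} would give $\curl w=0$. Hence $\|Dv\|_2=\|\curl v\|_2=O(e^{-bt})$, contradicting \eqref{scatter}.

For $\mu=\nu$, the space $\mathcal H$ has two reducing subspaces, parametrized by divergence free $f\in H^1$:
\begin{align*}
\mathcal H_-&=\{(f,\tfrac12\curl f)\},&&\text{on which }A=-\mu\Delta,\\
\mathcal H_+&=\{(-\tfrac12\curl f,f)\},&&\text{on which }A=4\chi-(\mu+\chi)\Delta .
\end{align*}
When $\Lambda\ge4\chi$, we may take $z_+$ in either one. The choice $\mathcal H_-$ gives \eqref{slowbranch}, so $z$ is aligned. On $\mathcal H_+$ we have $\EE(-\frac12\curl f,f)=(1-\frac14\Delta)f$. As $v$ has spectrum in a fixed ball, this gives \eqref{inverse}, so $z$ is misaligned.

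(ii) and (iii) Take $z_+=(u_+,0)$, where
\[
\hat u_+(\xi)=\delta\,\omega(\xi)\,|\xi|^{2\alpha-5/2}\,(i\xi\wedge e_3)\,1_{\{|\xi|\le1\}},
\]
with $\omega=1$ for (ii) and $\omega=e^{i/\xi_1}$ for (iii). This field is real and divergence free. Since $A(\xi)\ge\gamma|\xi|^2$, we have $\|D^kv\|_2\le C\delta(1+t)^{-\alpha-k/2}$. For small $\delta$, Theorem \ref{construct} with $\beta=0$ gives a solution with
\[
\|z-v\|_2=O(t^{-2\alpha-1/4}),\qquad\|z-v\|_\infty=O(t^{-2\alpha-1}).
\]
So it suffices to check the claims for the first component $v_1$ of $v$.

On the modes $i\xi\wedge y=\pm|\xi|y$, the symbol $A(\xi)$ acts as the matrix
\[
\begin{pmatrix}(\mu+\chi)|\xi|^2&\mp2\chi|\xi|\\ \mp2\chi|\xi|&\nu|\xi|^2+4\chi\end{pmatrix}.
\]
One eigenvalue is at least $4\chi$. The other is $\mu|\xi|^2+O(|\xi|^4)$ as $\xi\to0$, with eigenvector $(1,O(|\xi|))$. By dominated convergence, the Fourier transform of $t^{\alpha+3/4}v_1(\sqrt t\,x,t)$ is therefore
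\[
\omega(\xi/\sqrt t)\,F(\xi)+o(1)\quad\text{in }L^1\cap L^2,\qquad F(\xi)=\delta e^{-\mu|\xi|^2}|\xi|^{2\alpha-5/2}\,i\xi\wedge e_3 .
\]
This gives \eqref{U} and \eqref{L} in both cases, and \eqref{Linf} when $\omega=1$. For $\omega=e^{i/\xi_1}$ it remains to see that
\[
\sup_x\Big|\int e^{ix\cdot\xi+i\sqrt t/\xi_1}F(\xi)\,d\xi\Big|\to0 .
\]
By density in $L^1$, we may replace $F$ with a function in $C_c^\infty(\{\xi_1\ne0\})$. On its support, the second derivative of the phase in $\xi_1$ has modulus at least $c\sqrt t$, uniformly in $x$. Van der Corput's lemma then bounds the integral by $Ct^{-1/4}$.
\end{proof}

\end{document}
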